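\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\QQ{\mathbb Q}\def\WW{\mathbb W}\def\sP{\mathscr P}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\1{\mathbf 1}\def\sd{\operatorname{sd}}

\begin{document}
\title{Sharp uniqueness conditions for mean-field super-Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional super-Brownian motion whose branching rate at $(t,x)$ is a function $\sigma^2$ of the law of its density at $(t,x)$. Uniqueness was known when $\sigma^2$ is a Lipschitz function of the moments and the initial density is regular. We prove existence from every finite initial measure. We then show that uniqueness in law holds for all bounded $\WW_2$-Lipschitz coefficients if and only if the initial measure has no atom. The same is true for every $\WW_q$, $2<q<\infty$, among coefficients bounded away from zero. For a bounded initial density, a $\WW_2$-modulus of continuity $\omega$ guarantees uniqueness if and only if $\int_0^1r^3\omega(r)^{-4}dr=\infty$. The main tool is a formula for the Laplace transform of the density in terms of the resolvent of a positive operator on path space.
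\end{abstract}

\section{Introduction}
The standard well-posedness theorem for McKean--Vlasov equations assumes that the coefficients are Lipschitz in the law with respect to a Wasserstein distance. The purpose of this paper is to prove such a theorem for the mean-field super-Brownian motion (sBm)
\begin{equation}\label{sbm}
\partial_tX_t(x)=\tfrac12\Delta X_t(x)+\sigma\big(t,x,\PP_{X_t(x)}\big)\sqrt{X_t(x)}\,\dot W(t,x),\qquad x\in\RR,
\end{equation}
and to find its limits. Here $\dot W$ is a space-time white noise and $\PP_{X_t(x)}$ is the law of the random variable $X_t(x)$.

Equation \eqref{sbm} was introduced by Hu, Kouritzin, Xia and Zheng \cite{HKXZ}, following Overbeck's work \cite{Ov} on nonlinear superprocesses. For a bounded initial density in $H^1(\RR)$, they constructed a solution when $\sigma$ is positive, bounded and continuous. They also proved existence and uniqueness when $\sigma^2$ is a Lipschitz function of finitely many moments, or of the whole moment sequence in a weighted space. Their uniqueness proof rests on a closed system of equations for the moments. It is not designed for a coefficient such as $\sigma(\mu)=1+\int(r\wedge1)\mu(dr)$, and we know of no later extension. Branching rates that depend on the random population, rather than on its law, are treated by Ji, Xiong and Yang \cite{JXY} and by Li, Xiong and Yang \cite{LXY}. Those results concern a different equation.

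In finite dimensions one drives two solutions by the same noise and applies Gr\"onwall's inequality. That route is closed here, because Li and Sun \cite{LS} have shown that pathwise uniqueness fails for \eqref{sbm} even when $\sigma\equiv1$. We prove that the estimate which such a coupling would give for Lipschitz noise coefficients is nevertheless true. If $X^0,X^1$ are sBm's from the same initial measure $X_0$, with deterministic branching rates $\sigma_0^2,\sigma_1^2\le K^2$, then
\[
\WW_2\big(\PP_{X^0_t(x)},\PP_{X^1_t(x)}\big)^2\le\big(P_tX_0(x)+K^2\sqrt t\,\big)\int_0^t\frac{\|\sigma_0(s,\cdot)-\sigma_1(s,\cdot)\|_\infty^2}{\sqrt{t-s}}\,ds,
\]
where $P_t$ is the heat semigroup. The rates need be neither continuous nor positive.

The starting point is the identity
\[
\EE\big[e^{-\lambda X_t(x)}\big]=\exp\big(-\lambda\langle\1,(I+\lambda A)^{-1}\1\rangle\big),
\]
in which $A$ is a positive operator on the $L^2$ space of a Brownian bridge and is \emph{linear} in the branching rate. The quadratic form of $A$ is a weighted version of the path-space energy used in capacity estimates for sBm (see Le Gall \cite{LG} and Delmas and Dhersin \cite{DD}), but we do not know a reference for the identity. It shows that $X_t(x)$ is, up to a constant, a Poisson sum of exponential variables. We differentiate it along a segment of coefficients and represent the derivative by Poisson integrals. This produces a velocity field for the resulting curve of laws, and hence a Wasserstein bound.

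The integral test for the modulus of continuity is of the type found by Gripenberg \cite{Gr} for nonlinear Volterra equations; see also \cite{My}. We prove directly the version that we need. For nonuniqueness in finite-dimensional McKean--Vlasov equations with H\"older coefficients, see \cite{BNP}.

\section{Main results}
Fix $T,K>0$. Let $p_t$ be the heat kernel of $\frac12\Delta$, and write $\mu(\phi)=\int\phi\,d\mu$. Let $\cM_F(\RR)$ be the space of finite measures on $\RR$, and let $\sP$ be the space of probability measures on $\RR_+$, both with the weak topology. The subset $\sP_e\subset\sP$ consists of the laws with some finite exponential moment. We denote the $q$-Wasserstein distance by $\WW_q$, the $n$-th moment of $\mu$ by $\mathfrak m_n(\mu)$, and its standard deviation by $\sd(\mu)$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $\RR_+$ that vanishes exactly at $0$. The constant $C$ may change from line to line.

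Throughout, $X_0\in\cM_F(\RR)$ is deterministic and nonzero, and
\[
\alpha=\max_{x\in\RR}X_0(\{x\})
\]
is the mass of its largest atom. The coefficient $\sigma:(0,T]\times\RR\times\sP\to[0,K]$ is Borel. A \emph{solution} of \eqref{sbm} is a continuous $\cM_F(\RR)$-valued process starting at $X_0$, with a density that is continuous on $(0,T]\times\RR$, such that for each $\phi\in C_b^2(\RR)$
\begin{equation}\label{mp}
\begin{gathered}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\frac12\int_0^tX_s(\phi'')ds\quad\text{is a martingale,}\\
\langle M(\phi)\rangle_t=\int_0^tX_s(a_s\phi^2)ds,
\end{gathered}
\end{equation}
where $a_s(y)=\sigma(s,y,\PP_{X_s(y)})^2$. As usual, this gives a weak solution of \eqref{sbm} on an enlarged probability space.

\begin{hypothesis}\label{h1}
For each $(t,x)$, we have $\sigma(t,x,\mu_n)\to\sigma(t,x,\mu)$ whenever $\mu_n\to\mu$ weakly and $\sup_n\int e^{\beta r}\mu_n(dr)<\infty$ for some $\beta>0$.
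\end{hypothesis}

\begin{hypothesis}\label{h2}
There are $q\in[2,\infty)$ and a modulus $\omega$ such that
\[
|\sigma(t,x,\mu)-\sigma(t,x,\mu')|\le\omega\big(\WW_q(\mu,\mu')\big)
\]
for all $(t,x)$ and $\mu,\mu'\in\sP_e$. If $q>2$, then also $\kappa:=\inf\sigma>0$.
\end{hypothesis}

\begin{hypothesis}\label{h3}
There are $\gamma>1$ and $L<\infty$ such that, for all $(t,x)$ and $\mu,\mu'\in\sP_e$,
\[
|\sigma(t,x,\mu)^2-\sigma(t,x,\mu')^2|\le L\sum_{n\ge1}(n!)^{-\gamma}|\mathfrak m_n(\mu)-\mathfrak m_n(\mu')|.
\]
\end{hypothesis}

\begin{remark}\rm
\begin{enumerate}[(i)]
\item Each of Hypotheses \ref{h2} and \ref{h3} implies Hypothesis \ref{h1}. Indeed, a sequence as in Hypothesis \ref{h1} converges in every $\WW_q$, and its $n$-th moments converge and are bounded by $Cn!\beta^{-n}$.
\item Exponents $q\in[1,2)$ are covered by $q=2$, since $\WW_q\le\WW_2$.
\item Hypothesis 1 of \cite{HKXZ} implies our Hypothesis \ref{h1}. Each of Hypotheses 2 and 3 of \cite{HKXZ}, the latter of which requires $\gamma>3/2$, implies our Hypothesis \ref{h3}. Thus the next theorem contains the main theorem of \cite{HKXZ}.
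\end{enumerate}
\end{remark}

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item Under Hypothesis \ref{h1}, equation \eqref{sbm} has a solution for every $X_0\in\cM_F(\RR)$.
\item Assume Hypothesis \ref{h2} with $\omega(r)=Lr$. The solution is unique in law if $X_0$ has no atom, and more generally if $L^2\alpha<c_*$. Here $c_*=\pi/2$ for $q=2$, and $c_*=c_*(q,\kappa,K)>0$ for $q>2$.
\item Suppose that $X_0$ has a bounded density. The solution is unique in law under Hypothesis \ref{h2} if
\begin{equation}\label{osg}
\int_0^1\frac{r^3}{\omega(r)^4}\,dr=\infty .
\end{equation}
It is also unique in law under Hypothesis \ref{h3}.
\end{enumerate}
\end{theorem}

For example, a modulus that equals $r\log^b(1/r)$ near $0$ satisfies \eqref{osg} exactly when $b\le1/4$. The second theorem shows that the conditions on $\alpha$ and $\omega$ cannot be removed. Note that $\sd$ is $1$-Lipschitz for $\WW_2$, and hence for every $\WW_q$ with $q\ge2$.

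\begin{theorem}\label{sharp}
For every $T>0$, equation \eqref{sbm} has two solutions with different laws in each of the following cases.
\begin{enumerate}[(i)]
\item $L^2\alpha\ge C_0$, where $C_0$ is an absolute constant, and $\sigma=F(\sd(\mu))$ for a suitable smooth function $F$ with $0<\inf F\le F\le1$ and $0\le F'\le L$.
\item $X_0$ is arbitrary, $\omega$ is any modulus that violates \eqref{osg}, and $\sigma=1\wedge\omega(\sd(\mu))$. This coefficient satisfies Hypothesis \ref{h2} with $q=2$ and modulus $\omega$.
\item $X_0$ is arbitrary, and $\sigma\ge1$ is a suitable bounded continuous function on $[0,T]\times\RR\times\sP$.
\end{enumerate}
\end{theorem}

The two theorems together give the equivalences stated in the abstract. Part (iii) of Theorem \ref{sharp} shows that the continuity hypothesis of \cite{HKXZ} does not imply uniqueness. We do not settle whether the assumption $\kappa>0$ is needed for $q>2$, nor whether \eqref{osg} can be weakened when $\kappa>0$.

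Section \ref{sec:ex} contains the resolvent formula and the proof of existence. The Wasserstein estimates are in Section \ref{sec:w}, and uniqueness is deduced in Section \ref{sec:u}. Theorem \ref{sharp} is proved in Section \ref{sec:n}.

\section{The existence}\label{sec:ex}
\subsection{The equation with a given branching rate}
Let $\cA$ be the set of Borel functions $a:(0,T]\times\RR\to[0,K^2]$. We use the following classical facts.

For $a\in\cA$, the martingale problem \eqref{mp} has a continuous solution $X^a$, which is unique in law (apply \cite{Fi} or \cite[Chapter 7]{Li} to space-time Brownian motion). This solution has a jointly continuous density for $t>0$. With $M$ the associated martingale measure, and for bounded Borel $f$,
\begin{equation}\label{mild}
\begin{aligned}
X^a_t(f)&=X_0(P_tf)+\int_0^t\!\!\int P_{t-s}f(y)M(ds,dy),\\
X^a_t(x)&=P_tX_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)M(ds,dy).
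\end{aligned}
\end{equation}
See \cite{KS} and \cite[Sections II.5 and III.4]{Pe}; the proofs of \eqref{mild} and of the continuity use only an upper bound on the rate. Let $\mu^a_{t,x}$ be the law of $X^a_t(x)$. It is continuous in $(t,x)$, and its variance is
\begin{equation}\label{var}
V^a(t,x)=\int_0^t\!\!\int a(s,y)p_{t-s}(x-y)^2P_sX_0(y)\,dy\,ds .
\end{equation}
Define $\Psi:\cA\to\cA$ by
\[
\Psi(a)(t,x)=\sigma(t,x,\mu^a_{t,x})^2 .
\]
Every solution of \eqref{sbm} has the law of $X^a$ for some $a$ with $a=\Psi(a)$. Conversely, if $a=\Psi(a)$ almost everywhere, then $X^a$ solves \eqref{sbm}.

From now until the end of Section \ref{sec:w} we fix $(t,x)\in(0,T]\times\RR$ and put
\[
m=P_tX_0(x),\qquad k_s(y)=k(s,y)=p_{t-s}(x-y)\le(2\pi(t-s))^{-1/2}.
\]
By \eqref{mild}, $(X^a_s(k_s))_{s<t}$ is a martingale with mean $m$ that converges in $L^2$ to $X^a_t(x)$. Let $\QQ_{s,y}$ be the law of the Brownian bridge $B$ from $(s,y)$ to $(t,x)$. Thus
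\[
k_s(y)\,\QQ_{s,y}[f(B_r)]=P_{r-s}(k_rf)(y),\qquad s<r<t.
\]

\begin{lemma}\label{lem:v}
Let $a\in\cA$ and $\lambda>0$. There is a unique Borel function $w=w^a:[0,t)\times\RR\to[0,1]$ such that
\begin{equation}\label{w}
w(s,y)=\QQ_{s,y}\Big[\exp\Big(-\frac\lambda2\int_s^t(akw)(r,B_r)\,dr\Big)\Big].
\end{equation}
Put $v=v^a=\lambda kw$. For $b\in\cA$, $X=X^b$ and $0\le s<t$,
\begin{equation}\label{ito}
\EE\big[e^{-\lambda X_t(x)}\big|\cF_s\big]=e^{-X_s(v_s)}+\frac12\EE\Big[\int_s^te^{-X_r(v_r)}X_r\big((b_r-a_r)v_r^2\big)dr\Big|\cF_s\Big].
\end{equation}
Moreover, if $a_n\to a$ in the weak$^*$ topology of $L^\infty$, then $w^{a_n}\to w^a$ pointwise and $\mu^{a_n}_{t,x}\to\mu^a_{t,x}$ weakly.
\end{lemma}
\begin{proof}
Since $(t-r)^{-1/2}$ is integrable, the right side of \eqref{w} is a contraction for the norm $\sup_{s,y}e^{-N(t-s)}|w(s,y)|$ when $N$ is large. This gives $w$. The identity $1-e^{-\int_s^tU}=\int_s^tU_re^{-\int_r^tU}dr$ and the Markov property yield
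\begin{equation}\label{v}
\begin{aligned}
w(s,y)&=1-\frac\lambda2\QQ_{s,y}\Big[\int_s^t(akw^2)(r,B_r)dr\Big],\\
v_s&=\lambda k_s-\frac12\int_s^tP_{r-s}(a_rv_r^2)dr .
\end{aligned}
\end{equation}
By \eqref{mild}, \eqref{v} and the stochastic Fubini theorem, for $s<t$,
\[
X_s(v_s)=X_0(v_0)+\int_0^s\!\!\int v\,dM+\frac12\int_0^sX_r(a_rv_r^2)dr .
\]
Since $0\le1-w\le C\sqrt{t-s}$, we have $X_s(v_s)\to\lambda X_t(x)$ in $L^1$ as $s\uparrow t$. It\^o's formula now gives \eqref{ito}.

For the last assertion, write $w_n=w^{a_n}$ and use
\[
a_nw_n^2-aw^2=(a_n-a)w^2+a_n(w_n+w)(w_n-w)
\]
in \eqref{v}. For fixed $(s,y)$, the first term contributes the integral of $a_n-a$ against a fixed $L^1$ function, which tends to $0$. By Fatou's lemma, the function $D(s)=\sup_{r\ge s,\,y}\limsup_n|w_n-w|(r,y)$ satisfies $D(s)\le C\int_s^t(t-r)^{-1/2}D(r)dr$. Hence $D=0$. By \eqref{ito} with $b=a$ and $s=0$, the Laplace transforms converge.
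\end{proof}

\subsection{A resolvent formula}
Let $\QQ=\int X_0(dy)k_0(y)\QQ_{0,y}$, a measure of total mass $m$. Consider the real Hilbert spaces
\[
\cH=L^2(\QQ),\qquad\widehat\cH=L^2\big(\tfrac12k(s,B_s)\,ds\,d\QQ\big),\quad 0<s<t.
\]
Let $\Pi_s$ be conditional expectation under $\QQ$ given $(B_r)_{r\le s}$. For a bounded Borel function $\varsigma$, define $S_\varsigma:\cH\to\widehat\cH$ by $(S_\varsigma f)(s)=\varsigma(s,B_s)\Pi_sf$. If $|\varsigma(s,\cdot)|\le\delta(s)$, then
\begin{equation}\label{S}
\|S_\varsigma\|^2\le\frac12\int_0^t\frac{\delta(s)^2}{\sqrt{2\pi(t-s)}}\,ds .
\end{equation}
For $a\in\cA$ set
\begin{equation}\label{A}
A=A_a=S_{\sqrt a}^*S_{\sqrt a}=\frac12\int_0^t(ak)(s,B_s)\,\Pi_s\,ds .
\end{equation}
This operator is self-adjoint, with $0\le A\le\frac12K^2\sqrt t$. Let $\rho$ be its spectral measure at the constant function $\1$, so that $\rho(\RR_+)=m$.

\begin{proposition}\label{res}
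For $\lambda>0$,
\begin{equation}\label{resf}
-\log\EE\big[e^{-\lambda X^a_t(x)}\big]=X_0(v_0)=\lambda\langle\1,(I+\lambda A)^{-1}\1\rangle=\int\frac{\lambda}{1+\lambda r}\,\rho(dr).
\end{equation}
\end{proposition}
\begin{proof}
Let $G_s=\exp(-\frac12\int_0^s(av)(r,B_r)dr)$. By \eqref{w} and the Markov property, $\Pi_sG_t=G_sw(s,B_s)$. Therefore
\[
\lambda AG_t=\frac12\int_0^t(av)(s,B_s)G_s\,ds=1-G_t,
\]
that is, $G_t=(I+\lambda A)^{-1}\1$. Finally $\lambda\langle\1,G_t\rangle=\lambda X_0(k_0w(0,\cdot))=X_0(v_0)$, and we apply \eqref{ito} with $b=a$.
\end{proof}

For $u>0$ put $e_u(r)=r^{-1}e^{-u/r}$, with $e_u(0)=0$, and $\eta_\lambda(u)=1-e^{-\lambda u}$. For $r>0$,
\begin{equation}\label{eta}
\int_0^\infty\eta_\lambda(u)e_u(r)\,du=\frac{\lambda r}{1+\lambda r},\qquad
\int_0^\infty\eta_\lambda(u)e_{u/2}(r)^2du=\frac{\lambda}{1+\lambda r}.
\end{equation}
Thus $\mu^a_{t,x}$ is infinitely divisible, with drift $\rho(\{0\})$ and L\'evy density
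\begin{equation}\label{nu}
\nu(u)=\int e_{u/2}(r)^2\rho(dr)=\|e_{u/2}(A)\1\|^2 .
\end{equation}
It follows that \eqref{resf}, in exponentiated form, extends to complex $\lambda$ with $|\lambda|\,\|A\|<1$. In particular,
\begin{equation}\label{mom}
\EE\big[e^{\beta X^a_t(x)}\big]\le e^{2\beta m}\quad\text{for }0<\beta\le\frac1{K^2\sqrt t}.
\end{equation}
Hence $\PP(X^a_t(x)>2m+zK^2\sqrt t)\le e^{-z}$ for $z>0$, and so
\begin{equation}\label{mom2}
\|X^a_t(x)\|_{L^n}\le2m+nK^2\sqrt t,\qquad n=1,2,\dots.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Modulo null functions, $\cA$ is convex, compact and metrizable in the weak$^*$ topology. If $a_n\to a$ in this topology, then Lemma \ref{lem:v}, \eqref{mom} and Hypothesis \ref{h1} give $\Psi(a_n)\to\Psi(a)$ pointwise, and hence weak$^*$. Thus $\Psi$ is well defined and continuous on this set. It has a fixed point by the Schauder--Tychonoff theorem.
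\end{proof}

\section{Wasserstein estimates}\label{sec:w}
Let $\sigma_0,\sigma_1:(0,T]\times\RR\to[0,K]$ be Borel functions. Put $\dot\sigma=\sigma_1-\sigma_0$, and suppose that $|\dot\sigma(s,\cdot)|\le\delta(s)$ for a bounded Borel function $\delta$. For $\theta\in[0,1]$ write
\[
\sigma_\theta=\sigma_0+\theta\dot\sigma,\qquad\mu_\theta=\mu^{\sigma_\theta^2}_{t,x},\qquad\cL_\theta(\lambda)=\int e^{-\lambda r}\mu_\theta(dr).
\]
Let $\cD$ be the linear span of the functions $e^{-\lambda r}$, $\lambda\ge0$. By Proposition \ref{res}, the map $\theta\mapsto\mu_\theta(g)$ is $C^1$ for $g\in\cD$.

The following lemma is a one-dimensional form of the standard bound of Wasserstein distances by velocity fields \cite[Theorem 8.3.1]{AGS}.

\begin{lemma}\label{lem:vel}
Let $q\in[2,\infty)$ and $q'=q/(q-1)$. If $|\partial_\theta\mu_\theta(g)|\le\Lambda\|g'\|_{L^{q'}(\mu_\theta)}$ for all $g\in\cD$ and all $\theta$, then $\WW_q(\mu_0,\mu_1)\le\Lambda$.
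\end{lemma}
\begin{proof}
By the Hahn--Banach theorem there is, for each $\theta$, a function $U_\theta$ with $\|U_\theta\|_{L^q(\mu_\theta)}\le\Lambda$ and $\partial_\theta\mu_\theta(g)=\mu_\theta(U_\theta g')$ for $g\in\cD$. Let $g\in C^1(\RR_+)$ have a derivative that vanishes at infinity. By the Stone--Weierstrass theorem there are $g_n\in\cD$ with $g_n(0)=g(0)$ and $g_n'\to g'$ uniformly. Then $\mu_\theta(g_n)\to\mu_\theta(g)$, and the $\theta$-derivatives converge uniformly. So $\mu_\theta(g)$ is $C^1$ in $\theta$ and satisfies the same identity.

Fix $\varepsilon>0$, and let $F(\theta,z)$ be the distribution function of $\mu_\theta*p_\varepsilon$. Then
\[
\partial_\theta F=-\int U_\theta(r)p_\varepsilon(z-r)\mu_\theta(dr),\qquad
\partial_zF=\int p_\varepsilon(z-r)\mu_\theta(dr)>0 .
\]
Both derivatives are continuous in $\theta$ and uniformly Lipschitz in $z$. Hence the quantile function $Q(\theta,u)$ is $C^1$, and Jensen's inequality gives
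\[
\int_0^1|\partial_\theta Q|^qdu=\int_\RR\Big|\frac{\partial_\theta F}{\partial_zF}\Big|^q\partial_zF\,dz\le\Lambda^q .
\]
Therefore $\WW_q(\mu_0*p_\varepsilon,\mu_1*p_\varepsilon)\le\|Q(1,\cdot)-Q(0,\cdot)\|_{L^q(0,1)}\le\Lambda$. Let $\varepsilon\downarrow0$.
\end{proof}

We also recall some facts on Poisson integrals. Let $N$ be a Poisson random measure with $\sigma$-finite intensity $\pi$, and let $I_1,I_2$ be its compensated single and double integrals. They are orthogonal, with $\EE[I_1(f)^2]=\|f\|_{L^2(\pi)}^2$ and $\EE[I_2(f)^2]\le2\|f\|_{L^2(\pi^{\otimes2})}^2$. If $Y=c+N(u)$, where $c\ge0$ is a constant and $u\ge0$ is $\pi$-integrable, then
\begin{equation}\label{chaos}
\EE\big[e^{-\lambda Y}I_n(f)\big]=(-1)^n\EE[e^{-\lambda Y}]\int f\,\eta_\lambda(u)^{\otimes n}\,d\pi^{\otimes n},\qquad n=1,2 .
\end{equation}
See \cite[Chapters 12 and 18]{LP}. For $q\ge2$, Kunita's inequality \cite[Theorem 4.4.23]{Ap} states that
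\begin{equation}\label{kun}
\EE|I_1(f)|^q\le C_q\big(\pi(f^2)^{q/2}+\pi(|f|^q)\big).
\end{equation}

\subsection{The quadratic distance}
\begin{proposition}\label{W2}
We have
\[
\WW_2(\mu_0,\mu_1)^2\le\sqrt{2/\pi}\,\big(m+K^2\sqrt t\,\big)\int_0^t\frac{\delta(s)^2}{\sqrt{t-s}}\,ds .
\]
\end{proposition}
\begin{proof}
Fix $\theta$. Write $S=S_{\sigma_\theta}$, $\dot S=S_{\dot\sigma}$, $A=S^*S$ and $R=(I+\lambda A)^{-1}$, and let $\rho,\nu$ correspond to $A$. Since $\partial_\theta A=S^*\dot S+\dot S^*S$, Proposition \ref{res} gives
\begin{equation}\label{der}
\partial_\theta\cL_\theta(\lambda)=2\lambda^2\cL_\theta(\lambda)\langle SR\1,\dot SR\1\rangle .
\end{equation}
If $A\1=0$, then $SR\1=0$ and this derivative vanishes. Otherwise $\nu>0$ everywhere, as we now assume.

\smallskip\noindent{\bf Step 1.} Put $\zeta_u=S\,e_{u/2}(A)^2\1\in\widehat\cH$. We claim that
\begin{equation}\label{bessel}
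\int_0^\infty\frac{\langle\zeta_u,F\rangle^2}{\nu(u)}\,du\le\|F\|^2,\qquad F\in\widehat\cH .
\end{equation}
Indeed, $\langle\zeta_u,F\rangle=\langle e_{u/2}(A)\1,e_{u/2}(A)S^*F\rangle$. By \eqref{nu} and the Cauchy--Schwarz inequality, the integrand is at most $\|e_{u/2}(A)S^*F\|^2$. Write the polar decomposition as $S=JA^{1/2}$. Since $\int_0^\infty re_{u/2}(r)^2du=1$ for $r>0$, we get $\int_0^\infty\|e_{u/2}(A)S^*F\|^2du\le\|J^*F\|^2\le\|F\|^2$.

\smallskip\noindent{\bf Step 2.} Define
\[
f_1(u)=\frac{\langle\zeta_u,\dot S\1\rangle}{\nu(u)},\qquad
f_2(u,u')=\frac{\langle\zeta_u,\dot Se_{u'}(A)\1\rangle}{\nu(u)\nu(u')} .
\]
By \eqref{bessel}, $\|f_1\|_{L^2(\nu)}^2\le m\|\dot S\|^2$. Also $\|e_{u'}(A)\1\|^2=\nu(2u')\le e^{-u'/\|A\|}\nu(u')$. A second use of \eqref{bessel} gives
\[
\|f_2\|^2_{L^2(\nu^{\otimes2})}\le\int_0^\infty\frac{\|\dot Se_{u'}(A)\1\|^2}{\nu(u')}\,du'\le\|\dot S\|^2\|A\| .
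\]

\smallskip\noindent{\bf Step 3.} Since $S$ vanishes on $\ker A$, \eqref{eta} yields
\[
\lambda SR\1=\int_0^\infty\eta_\lambda(u)\zeta_u\,du,\qquad
R\1=\1-\int_0^\infty\eta_\lambda(u')e_{u'}(A)\1\,du' .
\]
Both integrals converge absolutely. Indeed $\eta_\lambda(u)\le\lambda u$, while $\|\zeta_u\|$ and $\|e_u(A)\1\|$ are $O(u^{-3/2})$ at $0$ and decay exponentially at infinity. Consequently
\begin{equation}\label{two}
\lambda\langle SR\1,\dot SR\1\rangle=\int f_1\eta_\lambda\,d\nu-\iint f_2\,\eta_\lambda^{\otimes2}\,d\nu^{\otimes2}.
\end{equation}

Take $N$ with intensity $\nu(u)du$, and put
\[
Y=\rho(\{0\})+\int u\,N(du),\qquad Z=2I_1(f_1)+2I_2(f_2).
\]
Then $Y$ has law $\mu_\theta$, and $Z$ does not depend on $\lambda$. Equations \eqref{chaos}, \eqref{der} and \eqref{two} give $\partial_\theta\cL_\theta(\lambda)=-\lambda\EE[Ze^{-\lambda Y}]$. Thus $\partial_\theta\mu_\theta(g)=\EE[Zg'(Y)]$ for all $g\in\cD$. By Step 2,
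\[
\EE[Z^2]\le4\|\dot S\|^2(m+2\|A\|)\le4\|\dot S\|^2(m+K^2\sqrt t\,).
\]
Now apply \eqref{S} and Lemma \ref{lem:vel}.
\end{proof}

\subsection{Higher exponents}
For $q>2$ we use the Poisson representation conditionally on each intermediate time.

\begin{proposition}\label{Wq}
Let $q\in[2,\infty)$, and suppose that $\sigma_0,\sigma_1\ge\kappa>0$. There is a constant $C=C(q,\kappa,K)$ such that
\[
\WW_q(\mu_0,\mu_1)\le C\big(m+\sqrt t\,\big)^{1/2}\int_0^t\frac{\delta(s)}{(t-s)^{3/4}}\,ds .
\]
\end{proposition}
\begin{proof}
Fix $\theta$, and let $X$ and $v$ correspond to the rate $\sigma_\theta^2$. Apply \eqref{ito} with $s=0$, $b=\sigma_\theta^2$ and $a=\sigma_{\theta'}^2$. Divide by $\theta-\theta'$ and let $\theta'\to\theta$. Lemma \ref{lem:v} and dominated convergence (recall that $v\le\lambda k$) give
\begin{equation}\label{loc}
\partial_\theta\cL_\theta(\lambda)=\int_0^t\EE\big[e^{-X_s(v_s)}X_s(\sigma_\theta\dot\sigma v^2)\big]ds ,
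\end{equation}
where the functions inside $X_s$ are evaluated at time $s$. Fix $s\in(0,t)$ and put $\tau=t-s$.

\smallskip\noindent{\bf Step 1.} Apply Proposition \ref{res} with initial time $s$ and a unit mass at $y$. This gives measures $\rho_y$ of mass $k_s(y)$ such that
\[
v_s(y)=\int\frac\lambda{1+\lambda r}\rho_y(dr)\quad\text{for all }\lambda>0.
\]
They depend measurably on $y$, since their Stieltjes transforms do. The comparison principle for \eqref{v}, applied with the spatially constant solutions for the rate $\kappa^2$, gives $v_s\le2/(\kappa^2\tau)$. Letting $\lambda\to\infty$, we obtain
\begin{equation}\label{inv}
\rho_y(\{0\})=0,\qquad\int r^{-1}\rho_y(dr)\le\frac2{\kappa^2\tau}.
\end{equation}

\smallskip\noindent{\bf Step 2.} Define
\[
\nu_y(u)=\int r^{-2}e^{-u/r}\rho_y(dr),\qquad
\psi_y(u)=\iint\frac{e_u(r)-e_u(r')}{r-r'}\rho_y(dr)\rho_y(dr'),
\]
with the derivative in place of the quotient when $r=r'$. We have
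\[
\Big|\frac{e_u(r)-e_u(r')}{r-r'}\Big|\le b_u(r)+b_u(r'),\qquad b_u(r)=8(1+u/r)r^{-2}e^{-u/r}.
\]
To see this, let $r'\le r$. If $r'\ge r/2$, use the mean value theorem and $\partial_re_u(r)=(u/r-1)r^{-2}e^{-u/r}$. If $r'<r/2$, use $r-r'\ge\max(r/2,r')$.

Hence $|\psi_y(u)|\le2k_s(y)\int b_u\,d\rho_y$. For $j\ge1$, Jensen's inequality and \eqref{inv} give
\begin{equation}\label{psi}
\int_0^\infty\Big|\frac{\psi_y}{\nu_y}\Big|^j\nu_y\,du\le(16k_s(y))^j\iint\Big(1+\frac ur\Big)^j\frac{e^{-u/r}}{r^2}du\,\rho_y(dr)\le\frac{C_jk_s(y)^j}{\kappa^2\tau}.
\end{equation}
Moreover, by \eqref{eta},
\begin{equation}\label{psi2}
\int\eta_\lambda\nu_y\,du=v_s(y),\qquad\int\eta_\lambda\psi_y\,du=\frac{v_s(y)^2}\lambda .
\end{equation}

\smallskip\noindent{\bf Step 3.} Given $X_s$, take a Poisson measure $N$ with intensity $X_s(dy)\nu_y(u)du$. Put
\[
Y=\int u\,N(dy,du),\qquad Z_s=I_1(f),\qquad f(y,u)=(\sigma_\theta\dot\sigma)(s,y)\frac{\psi_y(u)}{\nu_y(u)}.
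\]
By \eqref{psi2}, $\EE[e^{-\lambda Y}|X_s]=e^{-X_s(v_s)}$. So $Y$ has law $\mu_\theta$, by \eqref{ito}. By \eqref{chaos} and \eqref{psi2}, the integrand in \eqref{loc} equals $-\lambda\EE[Z_se^{-\lambda Y}]$.

Now use \eqref{kun}, then \eqref{psi} with $j=2$ and $j=q$, and the bound $k_s^j\le\tau^{-(j-1)/2}k_s$. This gives
\[
\|Z_s\|_{L^q}\le C\delta(s)\Big(\tau^{-3/4}\|X_s(k_s)\|_{L^{q/2}}^{1/2}+\tau^{-\frac12-\frac1{2q}}m^{1/q}\Big).
\]
We have $\|X_s(k_s)\|_{L^{q/2}}\le\|X_t(x)\|_{L^{q/2}}\le C(m+\sqrt t)$ by \eqref{mom2}. Also $m^{1/q}\tau^{\frac14-\frac1{2q}}\le(m+\sqrt t)^{1/2}$. Therefore
\[
\|Z_s\|_{L^q}\le C(m+\sqrt t\,)^{1/2}\delta(s)\tau^{-3/4}.
\]
By linearity and H\"older's inequality, \eqref{loc} now gives, for $g\in\cD$,
\[
|\partial_\theta\mu_\theta(g)|\le C(m+\sqrt t\,)^{1/2}\|g'\|_{L^{q'}(\mu_\theta)}\int_0^t\delta(s)(t-s)^{-3/4}ds.
\]
Lemma \ref{lem:vel} completes the proof.
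\end{proof}

\section{Proof of the uniqueness}\label{sec:u}
Let $a_0=\sigma_0^2$ and $a_1=\sigma_1^2$ be fixed points of $\Psi$, with $\sigma_0,\sigma_1\ge0$. It suffices to show that they are equal.

\subsection{Uniqueness under Hypothesis \ref{h2}}
Given a modulus $\omega$, define $r_n$ by $\omega(r_n)=2^{-n}$ for all sufficiently large integers $n$, say $n\ge n_1\ge0$. Put $z_n=(2^nr_n)^4$. Concavity gives $r_{n+1}\le r_n/2$, and hence
\[
\frac{15}{64}z_n\le\int_{r_{n+1}}^{r_n}\frac{r^3}{\omega(r)^4}dr\le4z_n .
\]
Thus \eqref{osg} is equivalent to $\sum_nz_n=\infty$.

\begin{lemma}\label{lem:osg}
Let $\omega$ satisfy \eqref{osg}. Let $\delta\ge0$ be bounded and nondecreasing on $(0,T]$, and put $h(t)=C\int_0^t(t-s)^{-3/4}\delta(s)ds$ with $C>0$. If $\delta\le\omega(h)$, then $\delta=0$.
\end{lemma}
\begin{proof}
The function $h$ is continuous and nondecreasing, and $h(0)=0$. Suppose that $h(T)>0$. For large $n$, let $t_n$ be the first time at which $h=r_n$, and let $d_n=t_n-t_{n+1}$. Then $\delta\le2^{-j}$ on $(t_{j+1},t_j]$, and $\delta=0$ on $(0,\lim_nt_n]$. Hence
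\[
r_n=h(t_n)\le4C\sum_{j\ge n}2^{-j}d_j^{1/4}.
\]
By Jensen's inequality, $z_n\le C'\sum_{j\ge n}2^{n-j}d_j$. Since $\sum_jd_j\le T$, we get $\sum_nz_n<\infty$, a contradiction. So $h=0$, and then $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii) under Hypothesis \ref{h2}]
Put
\[
\delta(t)=\sup_{0<s\le t,\ y\in\RR}|\sigma_0(s,y)-\sigma_1(s,y)|,\qquad\bar m(t)=\sup_xP_tX_0(x).
\]
Since $\delta$ is nondecreasing, $4(t-s)^{1/4}\delta(s)\le\int_0^t(t-r)^{-3/4}\delta(r)dr$ for $s<t$. Therefore
\[
\int_0^t(t-s)^{-1/2}\delta(s)^2ds\le\frac14\Big(\int_0^t(t-s)^{-3/4}\delta(s)ds\Big)^2 .
\]
So in both cases of Hypothesis \ref{h2}, Propositions \ref{W2} and \ref{Wq} give
\begin{equation}\label{key}
|\sigma_0(t,x)-\sigma_1(t,x)|\le\omega\Big(C\big(\bar m(t)+\sqrt t\,\big)^{1/2}\int_0^t(t-s)^{-3/4}\delta(s)ds\Big).
\end{equation}
If $X_0$ has a bounded density, then $\bar m$ is bounded and Lemma \ref{lem:osg} gives $\delta=0$. This proves (iii).

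Now let $\omega(r)=Lr$ and let $X_0$ be general. We have
\[
\sqrt{2\pi t}\,P_tX_0(x)\le X_0\big([x-t^{1/4},x+t^{1/4}]\big)+X_0(\RR)e^{-1/(2\sqrt t)}.
\]
Since $X_0$ is finite, $\sup_xX_0([x-\varepsilon,x+\varepsilon])\to\alpha$ as $\varepsilon\downarrow0$. Hence $\limsup_{t\downarrow0}\sqrt t\,\bar m(t)\le\alpha/\sqrt{2\pi}$. For $q=2$, Proposition \ref{W2} gives
\[
|\sigma_0(t,x)-\sigma_1(t,x)|^2\le2\sqrt{2/\pi}\,L^2\big(\sqrt t\,\bar m(t)+K^2t\big)\delta(t)^2 .
\]
As $t\downarrow0$, the factor in front of $\delta(t)^2$ has upper limit at most $2L^2\alpha/\pi$. For $q>2$, \eqref{key} gives the same inequality with a factor whose upper limit is at most $C(q,\kappa,K)L^2\alpha$.

Thus, if $L^2\alpha<c_*$, there are $t_0>0$ and $c<1$ such that $\delta(t_0)\le c\,\delta(t_0)$. So $\delta=0$ on $(0,t_0]$. On $[t_0,T]$ the function $\bar m$ is bounded, and \eqref{key} and Lemma \ref{lem:osg} again give $\delta=0$.
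\end{proof}

\subsection{Uniqueness under Hypothesis \ref{h3}}
\begin{proof}[Proof of Theorem \ref{main} (iii) under Hypothesis \ref{h3}]
This time let
\[
\delta(t)=\sup_{0<s\le t,\ y\in\RR}|a_0(s,y)-a_1(s,y)|.
\]
Fix $(t,x)$, and put $\beta=1/(K^2\sqrt T)$ and $\epsilon=\|A_{a_0}-A_{a_1}\|$. By \eqref{A}, $\epsilon\le\int_0^t(t-s)^{-1/2}\delta(s)ds$.

For complex $z$ with $|z|=\beta$, we have $\|(I-zA_{a_i})^{-1}\|\le2$. So the two exponents $z\langle\1,(I-zA_{a_i})^{-1}\1\rangle$ are bounded by $2\beta m$. By the resolvent identity they differ by at most $4\beta^2m\epsilon$. Their exponentials are the moment generating functions of $\mu^{a_i}_{t,x}$, and $m\le\|X_0\|_\infty$. Cauchy's estimate therefore gives
\[
|\mathfrak m_n(\mu^{a_0}_{t,x})-\mathfrak m_n(\mu^{a_1}_{t,x})|\le Cn!\,\beta^{-n}\epsilon,
\]
with $C$ independent of $n,t,x$. Since $\sum_n(n!)^{1-\gamma}\beta^{-n}<\infty$, Hypothesis \ref{h3} yields $\delta(t)\le C\int_0^t(t-s)^{-1/2}\delta(s)ds$. Lemma \ref{lem:osg} with $\omega(r)=r$ shows that $\delta=0$.
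\end{proof}

\subsection{Examples}
Let $F(t,x,z)$ be Borel, bounded, nonnegative, and Lipschitz in $z$ uniformly in $(t,x)$.

\begin{example}\rm
Equation \eqref{sbm} is well posed from every atomless $X_0$ if $\sigma=F(t,x,\mu(g))$ with $g$ Lipschitz, or if $\sigma=F(t,x,\sd(\mu))$. If $\inf F>0$, the same holds for $\sigma=F(t,x,\WW_q(\mu,\mu_*))$, for any $q\in[1,\infty)$ and any reference law $\mu_*\in\sP_e$.
\end{example}

\begin{example}\rm
Suppose that $X_0$ has a bounded density. By \eqref{mom}, all the laws $\mu^a_{t,x}$ lie in the set $\{\mu:\int e^{\beta r}\mu(dr)\le e^{2\beta\|X_0\|_\infty}\}$, where $\beta=1/(K^2\sqrt T)$. The uniqueness proof uses Hypothesis \ref{h2} only on this set. If $|g(r)-g(r')|\le C(1+r+r')^n|r-r'|$ for some $n$, then $\mu(g)$ is $\WW_2$-Lipschitz there, by the Cauchy--Schwarz inequality. Thus $\sigma=F(t,x,\mu(g))$ gives a well-posed equation, with no lower bound on $F$.
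\end{example}

\section{Nonuniqueness}\label{sec:n}
Suppose that $\sigma=F(\sd(\mu))$, where $F:[0,\infty]\to[0,1]$ is continuous and nondecreasing. Then $\Psi(a)=F(\sqrt{V^a})^2$. By \eqref{var}, the map $\Psi$ preserves order and is continuous along increasing sequences. Iterating it gives the following principle:
\begin{equation}\label{sub}
\text{if }a\le\Psi(a),\text{ then }\Psi\text{ has a fixed point }a_\infty\ge a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Assume without loss of generality that $X_0(\{0\})=\alpha$. Since $p_\tau^2=(4\pi\tau)^{-1/2}p_{\tau/2}$, formula \eqref{var} for the constant rate $\kappa^2$ gives
\[
V^{\kappa^2}(t,x)\le\kappa^2X_0(\RR)\int_0^t\frac{ds}{2\pi\sqrt{t^2-s^2}}=\frac{\kappa^2X_0(\RR)}4 .
\]
Choose $\kappa\in(0,1)$ so that this is at most $L^{-2}$. Choose a smooth $F$ with $0\le F'\le L$, equal to $\kappa$ on $[0,1/L]$ and to $1$ on $[3/L,\infty]$. Then $\kappa^2$ is a fixed point of $\Psi$. The corresponding solution has standard deviation at most $1/L$ everywhere.

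Let $D=\{(t,x):|x|\le\sqrt t\}$. We have $P_sX_0\ge\alpha p_s$. By Brownian scaling, $V^{\1_D}\ge c_0\alpha$ on $D$, where
\[
c_0=\min_{|x|\le1}\int_0^1\!\!\int_{|y|\le\sqrt s}p_{1-s}(x-y)^2p_s(y)\,dy\,ds>0 .
\]
Take $C_0=9/c_0$. Then $V^{\1_D}\ge9/L^2$ on $D$, and so $\Psi(\1_D)\ge\1_D$. By \eqref{sub} there is a second solution, whose standard deviation is at least $3/L$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Hypothesis \ref{h2} holds because $\omega$ is subadditive. The rate $0$ is a fixed point, and it gives the deterministic solution $P_tX_0$. By \eqref{sub} and \eqref{var}, it suffices to find an $a\le\Psi(a)$ that is not almost everywhere zero.

Since $P_sX_0$ is bounded below on $[T/2,T]\times[-1,1]$, there is $c>0$ such that
\[
\int_{-1}^1p_{t-s}(x-y)^2P_sX_0(y)dy\ge\frac c{\sqrt{t-s}},\qquad\tfrac T2\le s<t\le T,\quad|x|\le1 .
\]
Let $r_n,z_n$ be as in Section \ref{sec:u}. Now $\sum_nz_n<\infty$. Put
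\[
d_n=\frac{96}{c^2}\sum_{j\ge n_1}2^{-|j-n|}z_j,\qquad t_n=\frac T2+\sum_{j\ge n}d_j,\qquad n\ge n_1 .
\]
The sequence $(d_n)$ is summable, $d_n\ge96z_n/c^2$, and $d_{n+1}\ge d_n/2$. Choose $n_0\ge n_1$ with $t_{n_0}\le T$. Let $a=4^{-n}$ on $(t_{n+1},t_n]\times[-1,1]$ for each $n\ge n_0$, and let $a=0$ elsewhere.

For $(t,x)$ in the $n$-th rectangle, keep in \eqref{var} only the contribution of the $(n+1)$-th rectangle. This gives
\[
V^a(t,x)\ge\frac{c\,4^{-n-1}d_{n+1}}{\sqrt{d_n+d_{n+1}}}\ge c\,4^{-n-1}\sqrt{d_n/6}\ge4^{-n}\sqrt{z_n}=r_n^2 .
\]
Hence $\Psi(a)(t,x)\ge\omega(r_n)^2=a(t,x)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (iii)]
Let $a_0=1$ and $a_1=1+t$, and put $\ell_i(t,x)=\int e^{-r}\mu^{a_i}_{t,x}(dr)$. These functions are continuous for $t>0$. Since $v>0$, formula \eqref{ito} shows that $\ell_1>\ell_0$. Let $\Theta(z)=0\vee(z\wedge1)$, and define
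\[
\sigma(t,x,\mu)^2=1+t\,\Theta\Big(\frac{\int e^{-r}\mu(dr)-\ell_0(t,x)}{\ell_1(t,x)-\ell_0(t,x)}\Big),\qquad\sigma(0,x,\mu)=1 .
\]
This coefficient is bounded, and it is continuous on $[0,T]\times\RR\times\sP$ thanks to the factor $t$. Both $a_0$ and $a_1$ are fixed points of $\Psi$. The two solutions have different laws because $\ell_0\ne\ell_1$.
\end{proof}

\end{document}
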